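\documentclass[11pt,a4paper]{article}
\usepackage{jcappub}

\newcommand{\Mp}{M_{\rm P}}
\newcommand{\Tx}{T_\times}
\newcommand{\cH}{{\cal H}}
\newcommand{\cI}{{\cal I}}
\newcommand{\DN}{\Delta N_{\rm eff}}
\newcommand{\km}{k_{\rm max}}
\def\d{{\rm d}}

\title{Relic gravitons as a reheating-independent bound\\
on the CMB observables in models of inflation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{
Upper limits on the spectral index $n_s$ in a given model of inflation
are usually obtained from a model of reheating. We show that no such
model is needed. For an arbitrary expansion history, the energy density
of the gravitons created from the vacuum obeys
$a^4\rho_{\rm GW}\ge(\pi^2/108)\,(aH)^4_{\rm max}$, and the constant is
optimal. This lower bound exceeds the estimate commonly used for stiff
reheating, by a factor of 2.8 for $w\to1$. With $\DN<0.107$ it gives
$\ln[(aH)_{\rm max}/k_*]<61.43$, independently of the scale of inflation
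and of the equation of state and entropy production before BBN. We
combine it with an exact inequality for the inflaton trajectory and with
the second-order slow-roll spectra, and obtain explicit conditions on
$(n_s,r)$ for the $\alpha$-attractor E-, T- and P-models. For
$r\le0.038$ and potentials with exponent $2n$ we find $n_s\le0.9687$ in
T-models with $n\ge1$ ($0.9682$ if $n\ge2$), $n_s\le0.9689$ in E-models
with $n\ge3$, and $n_s\le0.9690$ in the Starobinsky model. Consequences
for the reheating temperature and freeze-in dark matter are briefly
discussed.
}

\begin{document}
\maketitle

\section{Introduction}

A model of inflation predicts the CMB observables only after one
specifies how the universe expanded between the end of inflation and Big
Bang Nucleosynthesis (BBN). That period determines when the pivot scale
$k_*=a_0\times0.05\,$Mpc$^{-1}$ left the horizon
\cite{Liddle:2003as,Martin:2010kz}, and observations say very little
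about it. A conflict between a model and the data can therefore be
blamed on the assumed description of reheating.

Ghoshal, Koz\'ow, Olechowski and Pokorski \cite{Ghoshal} expressed the
reheating temperature $\Tx$ of the $\alpha$-attractor models in terms of
the spectral index $n_s$, the tensor-to-scalar ratio $r$ and the scalar
amplitude. The range
$10\,{\rm MeV}\lesssim\Tx\lesssim2\cdot10^{15}\,$GeV then becomes a
narrow range of $n_s$. In E- and T-models it reaches $n_s\approx0.97$ for
steep minima and low $\Tx$. The method was applied to further P-models
in ref.~\cite{Marciniak}. The upper edge of the range is of particular
interest, because fits which include the ACT and DESI data prefer large
$n_s$ \cite{ACT}. However, that edge was derived for a single stage of
inflaton oscillations with a constant dissipation rate, supplemented by
fragmentation, and at first order in slow roll.

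In this paper we derive an upper edge which holds for every expansion
history between inflation and BBN. For steep minima it is also lower
than that of ref.~\cite{Ghoshal}. Instead of a bound on the reheating
temperature we use the bound on the contribution of relic gravitons to
the effective number of neutrinos, $\DN$.

It has long been known that gravitational particle production yields an
energy density of order $H^4$ at the end of inflation \cite{Ford}, and
that the gravitons limit the length of a stiff epoch
\cite{Giovannini:1998bp}. The results closest to ours are the following.
Tanin and Tenkanen \cite{Tanin} took a constant Hubble rate during
inflation and a constant equation of state parameter $w$ after it. They
found that the number of e-folds obeys $N_{k_*}\lesssim62$,
independently of $r$. Giovannini \cite{Giovannini:2023} placed the
maximal frequency of relic gravitons below a THz by associating it with
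the production of one pair per mode. Iacconi, Bhattacharya, Fasiello and
Wands \cite{Iacconi} scanned T-models with perturbative reheating and
found the largest value $n_s=0.9682$. Dorsch et al.\ \cite{Dorsch}
treated one- and two-stage histories in the Starobinsky
model.\footnote{See also ref.~\cite{Mishra} for gravitons in E- and
T-models, ref.~\cite{Jing} for quintessential $\alpha$-attractors, and
refs.~\cite{Mudrunka,Wang} for the high-frequency spectrum in specific
backgrounds.} Each of these works assumes a family of histories or a
shape of the graviton spectrum. The energy is typically dominated by
modes which barely leave the horizon and are sensitive to the details of
the evolution. It was therefore not excluded that some other history
suppresses it.

As the first step, we show that this cannot happen. The largest value
ever reached by $aH$ gives an exact and optimal lower bound on the
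graviton energy. The derivation adapts the $\xi$-function method of
Gesztesy, Holden, Simon and Zhao \cite{GHSZ,GS}. There the potential of
a Schr\"odinger operator is written as an integral of the phase of its
Green function, and the phase is controlled by the reflection
coefficient.\footnote{For trace formulae and pointwise estimates for
Dirac operators see refs.~\cite{Clark,Remling}. We do not claim the
method as new. To our knowledge, the energy inequality
\eqref{eq:energy} and its cosmological consequences are new.}

In the next step we bound from below the growth of $aH$ during
inflation. This is done without the slow-roll approximation, which fails
in the last e-folds. Slow roll is used only at the pivot scale, and
there at second order. Following ref.~\cite{Ghoshal}, we eliminate the
parameters of the potential in favor of the CMB observables. The outcome
is one explicit inequality between $n_s$, $r$ and $\DN$ for each class
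of models.

The graviton inequality is derived in Section~\ref{sec:GW} and applied
to the $\alpha$-attractors in Section~\ref{sec:CMB}. The reheating
temperature and dark matter (DM) production are discussed in
Section~\ref{sec:DM}.

\section{Relic gravitons and the comoving Hubble scale}
\label{sec:GW}

In Einstein gravity each polarization of the tensor perturbations is
described by a mode function obeying
\begin{equation}
v''+\left(k^2-\frac{a''}{a}\right)v=0\,,
\label{eq:mode}
\end{equation}
where primes denote derivatives with respect to the conformal time
$\tau$. We write $\cH=a'/a=aH$ and $\km=\max_\tau\cH$. Three assumptions
will be used:
\begin{itemize}
\item The tensor modes evolve according to eq.~\eqref{eq:mode}.
\item They start in the Bunch--Davies vacuum.
\item $\cH$ is continuous and tends to zero for $\tau\to\pm\infty$, and
$\int|a''/a|\,\d\tau$ is finite.
\end{itemize}
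The last condition holds for a history which starts with plateau
inflation, where $a''/a\simeq2/\tau^2$, and ends with radiation
domination, where $a''=0$. In between, $w$ may be any bounded function
of time. The assumptions are discussed in Appendix~\ref{app:approx}.

Let $f_-$ be the solution of eq.~\eqref{eq:mode} which behaves as
$e^{-ik\tau}$ for $\tau\to-\infty$, and $f_+$ the one which behaves as
$e^{ik\tau}$ for $\tau\to+\infty$. These Jost solutions are obtained by
iterating Volterra equations with kernels bounded by $|a''/a|/|k|$
\cite{Deift}. Hence they and their time derivatives are analytic for
${\rm Im}\,k>0$ and continuous up to the real axis, except at $k=0$. For
real $k$ the Bogoliubov coefficients are defined by
$f_-=\alpha_kf_+^*+\beta_kf_+$. They satisfy
$|\alpha_k|^2-|\beta_k|^2=1$ and $|\beta_{-k}|=|\beta_k|$. The late-time
energy density of the two polarizations is
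\begin{equation}
\rho_{\rm GW}=\frac{E}{\pi^2a^4}\,,\qquad
E=\int_0^\infty k^3|\beta_k|^2\,\d k\,.
\end{equation}
We shall prove that at every time $\tau_0$
\begin{equation}
\cH(\tau_0)\le\frac{2}{\pi}\int_0^\infty\arctan|\beta_k|\,\d k\,,
\label{eq:sumrule}
\end{equation}
and that, as a consequence,
\begin{equation}
a^4\rho_{\rm GW}\ge\frac{\pi^2}{108}\,\km^4\,.
\label{eq:energy}
\end{equation}

We start with eq.~\eqref{eq:sumrule}. For any solution $v$ define
\begin{equation}
A=\frac12\left[v+\frac{i}{k}(v'-\cH v)\right],\qquad
B=\frac12\left[v-\frac{i}{k}(v'-\cH v)\right].
\end{equation}
Since $a''/a=\cH'+\cH^2$, eq.~\eqref{eq:mode} becomes
\begin{equation}
A'=-ikA+\cH B\,,\qquad B'=ikB+\cH A\,,
\label{eq:AB}
\end{equation}
which implies
\begin{equation}
\left(|A|^2-|B|^2\right)'=2\,{\rm Im}\,k\,\left(|A|^2+|B|^2\right).
\label{eq:flux}
\end{equation}
Let $(A_\pm,B_\pm)$ correspond to $f_\pm$. For real $k$ one has
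$|A_-|^2-|B_-|^2=|B_+|^2-|A_+|^2=1$. For ${\rm Im}\,k>0$ the pair
$(A_\pm,B_\pm)$ vanishes at $\tau\to\pm\infty$, so eq.~\eqref{eq:flux}
gives $|A_-|>|B_-|$ and $|B_+|>|A_+|$. The ratios
\begin{equation}
s_-=B_-/A_-\,,\qquad s_+=A_+/B_+
\end{equation}
are therefore analytic in the upper half-plane, with $|s_\pm|<1$. We
need their properties on the imaginary and on the real axis.

The ratios obey $s_\pm'=\mp2iks_\pm+\cH(1-s_\pm^2)$. For $k=i\kappa$ the
bounded solutions of these equations satisfy
\begin{equation}
s_\pm(\tau_0)=\mp\int_0^\infty e^{-2\kappa u}
\left[\cH\,(1-s_\pm^2)\right]_{\tau=\tau_0\pm u}\d u\,.
\end{equation}
Thus $|s_\pm|\le\max|\cH|/\kappa$ at all times. Inserting this back and
using the continuity of $\cH$ we get
\begin{equation}
\lim_{\kappa\to\infty}2\kappa\,s_\pm(\tau_0)=\mp\cH(\tau_0)\,.
\label{eq:asym}
\end{equation}
For real $k$ the pair corresponding to $f_+^*$ is $(B_+^*,A_+^*)$, so
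\begin{equation}
\alpha_k=A_-B_+-B_-A_+\,,\qquad
\beta_k=B_-B_+^*-A_-A_+^*\,,\qquad
\left|\frac{\beta_k}{\alpha_k}\right|
=\frac{|s_--s_+^*|}{|1-s_-s_+|}\,.
\label{eq:ab}
\end{equation}

We now introduce, at $\tau=\tau_0$,
\begin{equation}
Z_-=\frac{1+is_-}{1-is_-}\,,\qquad
Z_+=\frac{1-is_+}{1+is_+}\,,\qquad
\theta(k)=\arg\,(Z_-+Z_+)\,.
\end{equation}
Both $Z_\pm$ have positive real parts. Hence $\theta$ is harmonic in the
upper half-plane and $|\theta|<\pi/2$. A bounded harmonic function is
the Poisson integral of its boundary values. Moreover,
$Z_-+Z_+=2+2i(s_--s_+)+{\cal O}(\kappa^{-2})$ for $k=i\kappa$. With
eq.~\eqref{eq:asym} this gives
\begin{equation}
\cH(\tau_0)=\lim_{\kappa\to\infty}\kappa\,\theta(i\kappa)
=\lim_{\kappa\to\infty}\frac1\pi\int_{-\infty}^{\infty}
\frac{\kappa^2}{k^2+\kappa^2}\,\theta(k)\,\d k\,.
\label{eq:trace}
\end{equation}
On the real axis we use
\begin{equation}
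Z_-+Z_+=\frac{2(1-s_-s_+)}{(1-is_-)(1+is_+)}\,,\qquad
Z_--Z_+^*=\frac{2i(s_--s_+^*)}{(1-is_-)(1-is_+^*)}\,.
\end{equation}
These two numbers have the same imaginary part, and their denominators
have the same modulus. Therefore
\begin{equation}
|\sin\theta(k)|\le\frac{|Z_--Z_+^*|}{|Z_-+Z_+|}
=\frac{|\beta_k|}{\sqrt{1+|\beta_k|^2}}\,,
\end{equation}
that is, $|\theta(k)|\le\arctan|\beta_k|$. Substitution into
eq.~\eqref{eq:trace} proves eq.~\eqref{eq:sumrule}.

The integrand in eq.~\eqref{eq:sumrule} saturates at large occupation
numbers. Soft gravitons, however numerous, cannot then account for a
large value of $aH$, and hard ones must be present. To make this
quantitative, choose a scale $k_0$ and put $z=k/k_0$. The function
$\arctan b-z^3b^2/2$ is concave for $b\ge0$. Its maximum is at
$b=b_0(z)$, where $b_0(1+b_0^2)=z^{-3}$. Hence
\begin{equation}
\arctan|\beta_k|\le\left[\arctan b_0-\tfrac12z^3b_0^2\right]
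+\tfrac12z^3|\beta_k|^2\,.
\label{eq:tangent}
\end{equation}
Integrating by parts and using $b_0$ as the variable one finds
\begin{equation}
\int_0^\infty\arctan b_0\,\d z=2\int_0^\infty z^3b_0^2\,\d z
=\int_0^\infty\frac{\d b}{b^{1/3}(1+b^2)^{4/3}}
=\frac32\left[\left(\frac{b^2}{1+b^2}\right)^{1/3}\right]_0^\infty
=\frac32\,.
\end{equation}
Eqs.~\eqref{eq:sumrule} and \eqref{eq:tangent} now give
\begin{equation}
\frac\pi2\,\km\le\frac98\,k_0+\frac{E}{2k_0^3}\,.
\end{equation}
If $E$ is infinite there is nothing to prove. Otherwise we take
$k_0^4=4E/3$, for which the right-hand side equals $3k_0/2$. Then
$\km^4\le108E/\pi^4$, which is eq.~\eqref{eq:energy}.

Neither inequality can be improved under the listed assumptions. If
$\cH$ is even in $\tau$, then $(A_+,B_+)(\tau)=(-B_-,A_-)(-\tau)$. At
$\tau_0=0$ this gives $Z_+=Z_-$ and, by eq.~\eqref{eq:ab},
\begin{equation}
\tan\theta(k)=\frac{2\,{\rm Re}\,s_-}{1-|s_-|^2}=\beta_k\,.
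\end{equation}
So eq.~\eqref{eq:sumrule} is an equality whenever $\cH$ is even and
$\beta_k\ge0$. Eqs.~\eqref{eq:AB}, with $\cH\to\cH^*$ in the first of
them, form the defocusing Zakharov--Shabat system. For that system the
map from the complex potential to $\beta_k$ is a bijection of the
Schwartz space onto itself \cite{Faddeev}. If $\beta_k$ is real and
even, uniqueness forces the potential to be real and even. We may thus
choose smooth, compactly supported $\beta_k\ge0$ which increase to
$b_0(|k|/k_0)$, and eq.~\eqref{eq:energy} is saturated in the
limit.\footnote{These extremal histories are asymptotically static and
violate the null energy condition. In a particular model of inflation
the graviton energy may be larger than the bound.}

The graviton energy is conventionally written as
$\rho_{\rm GW}=(7\pi^2/120)\,\DN\,T_\nu^4$, where today
$T_\nu=(4/11)^{1/3}T_0$ and $T_0=2.7255\,$K. Eq.~\eqref{eq:energy} then
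takes the form
\begin{equation}
\frac{\km}{a_0}\le\left(\frac{63}{10}\,\DN\right)^{1/4}T_\nu\,.
\label{eq:kmax}
\end{equation}
Since $\ln(a_0T_0/k_*)=61.861$, we obtain
\begin{equation}
\ln\frac{\km}{k_*}\le61.984+\frac14\ln\DN<61.43\,.
\label{eq:Nmax}
\end{equation}
In the last step we used $\DN<0.107$ (95\% C.L.) \cite{Goldstein}. Only
quantities measured at late times enter the right-hand side. The bound
does not refer to the scale of inflation or to the inflaton decay rate.
It covers kination, early matter domination, entropy injection and
secondary stages of inflation, in any order.

\section{CMB, inflaton potentials and the maximal spectral index}
\label{sec:CMB}

We consider the three classes of $\alpha$-attractors
\cite{Kallosh:2013yoa,Kallosh:2022feu} in the normalization of
ref.~\cite{Ghoshal}. In units with the reduced Planck mass $\Mp=1$, and
with $\lambda=\sqrt{2/(3\alpha)}$,
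\begin{equation}
V(\phi)=\Lambda_{\rm inf}^4\times
\begin{cases}
\left(1-e^{-\lambda\phi}\right)^{2n}&\quad\text{E-model}\,,\\
\tanh^{2n}(\lambda\phi)&\quad\text{T-model}\,,\\
(\lambda\phi)^{2n}/\left[1+(\lambda\phi)^{2n}\right]
&\quad\text{P-model}\,.
\end{cases}
\end{equation}
The exponent $n>0$ need not be an integer. It is convenient to use the
variables
\begin{equation}
x=\frac{V}{\partial_\phi V}\,,\qquad g=\partial_\phi x\,,\qquad
p=\frac1{x^2}\,,\qquad q=\frac{g}{x^2}\,.
\end{equation}
In the three models $2ng$ equals $e^{\lambda\phi}$,
$\cosh(2\lambda\phi)$ and $1+(2n+1)(\lambda\phi)^{2n}$, respectively. In
each of them, for $\phi>0$,
\begin{equation}
x>0\,,\qquad g>0\,,\qquad\partial_\phi g\ge0\,,\qquad
x\to\infty\ \text{ and }\ q\to0\ \text{ for }\ \phi\to\infty\,.
\label{eq:class}
\end{equation}
Let $\phi_e$ be the point at which $x=1/\sqrt2$, where the potential
slow-roll parameter $\epsilon=p/2$ equals one. We assume that the
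homogeneous inflaton dominates and follows its attractor solution down
to $\phi_e$. Nothing is assumed about its later evolution.

We first bound the growth of $aH$, using only the properties
\eqref{eq:class}. Let $N=\ln a$ and $y=-\d N/\d\phi$, so that
$\epsilon_1\equiv-\d\ln H/\d N=1/(2y^2)$. The Klein--Gordon and
Friedmann equations give the exact relation
\begin{equation}
\partial_\phi y=F(y)\equiv\left(3y^2-\tfrac12\right)\frac{y-x}{x}\,,
\label{eq:y}
\end{equation}
where $3y^2>\frac12$ because $V>0$. The attractor is the solution with
$y/x\to1$ for $\phi\to\infty$. We claim that it satisfies
\begin{equation}
y\ge Y\equiv x\left[1+\frac{q}{3(1+q)}\right].
\label{eq:Y}
\end{equation}
Indeed, $\partial_\phi g\ge0$ implies $\partial_\phi q\ge-2gq/x$, so
that
\begin{equation}
\partial_\phi Y\ge g\,\frac{3+5q+4q^2}{3(1+q)^2}\,,\qquad
F(Y)<3Y^2\,\frac{Y-x}{x}=g\,\frac{(3+4q)^2}{9(1+q)^3}\,.
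\end{equation}
Subtracting, we find
\begin{equation}
\partial_\phi Y-F(Y)>g\,\frac{q^2(11+12q)}{9(1+q)^3}>0\,.
\end{equation}
Suppose that $D=Y-y$ is positive at some point. Since $Y>x$, we have
there
\begin{equation}
\partial_\phi D>F(Y)-F(y)\ge\left(3y^2-\tfrac12\right)\frac Dx\,,
\end{equation}
so $D$ stays positive for all larger $\phi$. For large enough $\phi$ it
follows that
$\partial_\phi\ln(D/x)>(3y^2-\frac12)/x-qx>2x$, and $D/x$ diverges. This
is impossible, because $D<Y<4x/3$. Eq.~\eqref{eq:Y} is thus proved.

We have $\d\ln(aH)=(1-\epsilon_1)\,\d N=-[y-1/(2y)]\,\d\phi$. Also,
$\km$ is not smaller than the value of $aH$ at $\phi_e$. Using
$y\ge Y>x$ and $\d\phi=\d x/g$ we arrive at
\begin{equation}
\ln\frac{\km}{k_*}\ge I(x_*)\equiv\int_{1/\sqrt2}^{x_*}
\left[\frac1g\left(x-\frac1{2x}\right)+\frac{x}{3(x^2+g)}\right]\d x\,,
\label{eq:I}
\end{equation}
where $x_*$ is the value of $x$ when $aH=k_*$. The term $x/g$ gives the
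usual slow-roll number of e-folds. The next term accounts for the
decrease of $H$, and the last one for the inertia of the inflaton. No
approximation has been made in eq.~\eqref{eq:I}.

Next we express $I$ in terms of the CMB observables. One e-fold changes
$n_s$ by about $5\cdot10^{-4}$, which is the size of second-order
slow-roll corrections, so these have to be included. With
$\epsilon_{i+1}=\d\ln\epsilon_i/\d N$ and
$C=\gamma_E+\ln2-2\simeq-0.7296$, the second-order results are
\cite{Stewart,Leach}
\begin{equation}
1-n_s=2\epsilon_1+\epsilon_2+2\epsilon_1^2
+(2C+3)\epsilon_1\epsilon_2+C\epsilon_2\epsilon_3\,,\qquad
r=16\epsilon_1(1+C\epsilon_2)\,.
\end{equation}
To the same order eq.~\eqref{eq:y} gives $y=x(1+q/3)$. Hence
$2\epsilon_1=p\,(1-\frac23q)$ and
$\epsilon_2=2q-\frac23q^2-\frac23\,\d q/\d N$, while $\d p/\d N=2pq$ at
leading order. Therefore
\begin{equation}
r=8\left(1-\sigma\frac{\d}{\d N}\right)p\,,\qquad
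1-n_s=\left(1-\sigma\frac{\d}{\d N}\right)(p+2q)
+\frac{p^2}{2}+3pq-\frac{2q^2}{3}\,,
\end{equation}
where $\sigma=\frac13-C\simeq1.063$. The derivatives are absorbed by
evaluating all quantities $\sigma$ e-folds before the pivot scale
crosses the horizon. Marking such values with a bar, we have
\begin{equation}
r=8\bar p\,,\qquad
1-n_s=\bar p+2\bar q+\tfrac12\bar p^2+3\bar p\bar q-\tfrac23\bar q^2\,.
\label{eq:nsr}
\end{equation}
The inverse relations do not depend on the model:
\begin{equation}
\bar x=\sqrt{\frac8r}\,,\qquad
\xi\equiv2n\bar g=\frac{8n}{r}\left(\Delta+\frac{\Delta^2}{6}
-\frac{3r\Delta}{16}-\frac{r^2}{128}\right),\qquad
\Delta=1-n_s-\frac r8\,.
\label{eq:xi}
\end{equation}
The leading term of $\xi$ is the combination introduced in
ref.~\cite{Ghoshal}. Finally, $I(x_*)=I(\bar x)-\sigma+{\cal O}(p,q)$,
and the remainder affects $n_s$ only at third order.

We give here the formulae for the E-model. Those for the other two
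classes are in Appendix~\ref{app:TP}. In the E-model
\begin{equation}
g=\frac1{2n}\left(1-\frac{x}{\bar x}\right)+\bar g\,\frac{x}{\bar x}\,,
\qquad
\xi_e\equiv2n\,g(\phi_e)=1+\frac{(\xi-1)\sqrt r}{4}\,.
\label{eq:gE}
\end{equation}
The ratio $g/x$ decreases with $x$, so in the last term of
eq.~\eqref{eq:I} we may use $g\le\xi_e\,x/(\sqrt2\,n)$. All integrals
are then elementary, and $I(\bar x)\ge\cI$ with
\begin{equation}
\cI=\frac{4n(4-\sqrt r)}{r(\xi-1)}
-\frac{16n}{r(\xi-1)^2}\ln\frac{\xi}{\xi_e}
-n\ln\frac{4\xi_e}{\sqrt r\,\xi}
+\frac13\ln\frac{4n/\sqrt r+\xi_e}{n+\xi_e}\,.
\label{eq:IE}
\end{equation}
Combining eqs.~\eqref{eq:Nmax} and \eqref{eq:I} we obtain our main
result for the CMB observables:
\begin{equation}
\cI(n_s,r)\le63.047+\frac14\ln\DN<62.49\,.
\label{eq:main}
\end{equation}
It contains no reheating parameter.

Both the first part of the integral \eqref{eq:I} and the last term of
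eq.~\eqref{eq:IE} decrease when the function $g(x)$ is increased. At
fixed $r$, eq.~\eqref{eq:gE} shows that $g(x)$ grows with $\bar g$,
hence with $1-n_s$, and also with $1/n$. Eq.~\eqref{eq:main} is
therefore an upper bound on $n_s$, and the bound found for a given $n$
holds for all larger $n$. The same is true for T-models, whose bound
never exceeds that of the E-model with the same $n$ and $r$
(Appendix~\ref{app:TP}). The values are listed in Table~\ref{tab:ns}.

\begin{table}[t]
\centering
\begin{tabular}{c|cc|cc|c|c}
\hline
 &\multicolumn{2}{c|}{E-model}&\multicolumn{2}{c|}{T-model}
 &E and T&P-model\\
$r$&$n\ge1$&$n\ge3$&$n\ge1$&$n\ge2$&$n\to\infty$&$n=1$\\
\hline
$\to0$   &0.9675&0.9675&0.9675&0.9675&0.9675&0.9761\\
$10^{-4}$&0.9678&0.9677&0.9677&0.9677&0.9677&0.9758\\
$10^{-3}$&0.9684&0.9681&0.9680&0.9680&0.9679&0.9757\\
0.006    &0.9698&0.9687&0.9684&0.9682&0.9681&0.9749\\
0.015    &0.9709&0.9689&0.9686&0.9680&0.9677&0.9736\\
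0.038    &0.9719&0.9683&0.9687&0.9668&0.9658&0.9713\\
\hline
\end{tabular}
\caption{\label{tab:ns}Upper bounds on $n_s$ for an arbitrary expansion
history between inflation and BBN. They solve $\cI(n_s,r)=62.49$ and are
rounded up.}
\end{table}

As an example, take the Starobinsky model, which is the E-model with
$n=\alpha=1$. For $\bar x=53.63$ one has $\xi=88.58$ and $\xi_e=2.155$.
The four terms of eq.~\eqref{eq:IE} give $64.82-2.79-0.61+1.07=62.49$,
and eq.~\eqref{eq:nsr} then yields
\begin{equation}
n_s\le0.9690\,,\qquad r\ge2.7\cdot10^{-3}\qquad
\text{(Starobinsky model)}\,.
\label{eq:Staro}
\end{equation}
The limit is steep: already $n_s=0.970$ would require $\DN$ of several
hundred.

The bounds vary slowly with $r$. For T-models with $n=1$ the bound grows
up to the experimental limit $r=0.038$ \cite{ACT}. For T-models with
$n=2$ it peaks near $r=0.006$, and for E-models with $n=3$ near
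$r=0.015$. Reading off these maxima we get, for any $\alpha$ compatible
with that limit,
\begin{equation}
n_s\le
\begin{cases}
0.9687&\quad\text{T-models with }n\ge1\,,\\
0.9682&\quad\text{T-models with }n\ge2\,,\\
0.9689&\quad\text{E-models with }n\ge3\,.
\end{cases}
\label{eq:ceil}
\end{equation}

Several conclusions follow. Firstly, the values $n_s\approx0.97$ found
in ref.~\cite{Ghoshal} for E- and T-models with large $n$ and low $\Tx$
are excluded, and no change of the expansion history restores them.
Secondly, the middle line of eq.~\eqref{eq:ceil} agrees numerically with
the largest value found in the scan of ref.~\cite{Iacconi}. That value
was conditional on perturbative reheating, whereas eq.~\eqref{eq:ceil}
is not. The agreement also indicates that ordinary stiff reheating comes
close to our bound, so there is little room for lowering it.

Thirdly, the fit to the Planck, ACT, DESI DR2 and BICEP/Keck data gives
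$n_s=0.9752\pm0.0030$ \cite{ACT,Dorsch}. All the bounds in
eqs.~\eqref{eq:Staro} and \eqref{eq:ceil} lie more than $2\sigma$ below
this value. The P-model with $n=1$ can come closer to it, and so can the
E-model with $n=1$ and sufficiently large $r$. This fit should be
treated with caution, because of the tension between the CMB and DESI
data \cite{Ferreira}. The Planck value $n_s=0.9649\pm0.0042$
\cite{Planck} is compatible with all entries of Table~\ref{tab:ns}. If
future data establish both $n_s>0.9690$ and $r<2.7\cdot10^{-3}$, all E-
and T-models with $n\ge1$ will be excluded.

Our argument gives no lower bound on $n_s$. Also, for $n=1$ and $n=2$
with standard reheating the ranges of ref.~\cite{Ghoshal} are narrower
than ours. In those cases Table~\ref{tab:ns} shows how much could be
gained by any modification of the expansion history.

\section{Reheating temperature and dark matter production}
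\label{sec:DM}

We now specialize to a single stage of oscillations with
$w=(n-1)/(n+1)$ and $n>2$, for which $\km=a_{\rm end}H_{\rm end}$. The
graviton energy is then usually estimated from a power-law spectrum cut
off at $\km$. The spectrum used in ref.~\cite{Iacconi} can be written as
\begin{equation}
a^4\,\frac{\d\rho_{\rm GW}}{\d\ln k}
=\frac{{\cal T}\,\km^4}{4\pi^2}
\left(\frac{k}{\km}\right)^{2\frac{3w-1}{3w+1}},\qquad
1<{\cal T}<\frac4\pi\,.
\end{equation}
Its integral is smaller than $\km^4\,(2n-1)/[2\pi^3(n-2)]$. For every
$n\ge3$ this is below the exact lower bound \eqref{eq:energy}. The
deficit exceeds a factor of 2.3 for $n=10$ and tends to
$\pi^5/108\simeq2.8$ for $w\to1$. Thus eq.~\eqref{eq:energy} is stronger
than the usual estimate even in the case for which that estimate was
designed.

A bound on the temperature does require a model of reheating, and the
rest of this section is an estimate. Let the inflaton energy scale as
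$a^{-3(1+w)}$ and turn suddenly into radiation with
$\rho_R=\pi^2g_*\Tx^4/30$. Entropy conservation then gives
\begin{equation}
\left(\frac{\km}{a_0T_\nu}\right)^4
=\frac{\pi^2g_*}{270}\left(\frac{43}{4g_*}\right)^{4/3}
\frac{\rho_{\rm end}}{\Mp^4}
\left(\frac{\rho_{\rm end}}{\rho_R}\right)^{\frac{n-2}{3n}}.
\end{equation}
For $g_*=106.75$, eq.~\eqref{eq:kmax} becomes
\begin{equation}
\Tx\gtrsim\left(\frac{30\rho_{\rm end}}{\pi^2g_*}\right)^{1/4}
\left(\frac{0.029}{\DN}\,\frac{\rho_{\rm end}}{\Mp^4}
\right)^{\frac{3n}{4(n-2)}}.
\label{eq:Tmin}
\end{equation}
Bounds with this scaling are known \cite{Tanin,Iacconi}, and only the
normalization is new. For $\rho_{\rm end}=10^{-11}\Mp^4$ the minimal
temperature is about $5\cdot10^3\,$GeV for $n=8$, $3\cdot10^4\,$GeV for
$n=10$ and $4\cdot10^6\,$GeV for $n\to\infty$. If the condensate
fragments before reheating ends, as may happen for smaller $n$
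\cite{Garcia}, eq.~\eqref{eq:Tmin} does not apply.

In UV freeze-in through an operator of dimension $4+d$, suppressed by a
scale $\Lambda_{\rm DM}$, the DM yield for small $d$ is proportional to
$\Mp\Tx^{2d-1}/\Lambda_{\rm DM}^{2d}$ \cite{Elahi}. The observed
abundance then requires
$m_{\rm DM}\propto\Lambda_{\rm DM}^{2d}/\Tx^{2d-1}$. In the
$(\Lambda_{\rm DM},m_{\rm DM})$ plane considered in
ref.~\cite{Ghoshal}, the boundary $\Tx=10\,$MeV should therefore be
replaced, for large $n$, by eq.~\eqref{eq:Tmin}. For $n=10$, $d=1$ and
the above $\rho_{\rm end}$, this lowers the boundary by about six orders
of magnitude in $m_{\rm DM}$.

\section{Conclusions}

We have shown that any expansion history which reaches a comoving Hubble
scale $\km$ leaves behind gravitons with
$a^4\rho_{\rm GW}\ge\pi^2\km^4/108$. The present limit on $\DN$ then
allows $aH$ to grow by at most 61.43 e-folds after the pivot scale has
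left the horizon. This statement does not depend on the inflaton
potential or on the mechanism of reheating.

For the $\alpha$-attractors it leads to the explicit condition
\eqref{eq:main} on $n_s$ and $r$. The upper edges of the allowed ranges
of $n_s$, previously tied to particular reheating scenarios, become
properties of the potentials themselves. T-models with $n\ge1$, E-models
with $n\ge3$ and the Starobinsky model cannot give $n_s$ above $0.9690$.
A larger measured value would call for a change in the inflationary
model, in the origin of the perturbations or in the physics of
gravitons. The same procedure applies to any potential with the
properties \eqref{eq:class}, for which only the integral \eqref{eq:I}
has to be evaluated.

\appendix

\section{Bounds for \boldmath $\alpha$-attractor T- and P-models}
\label{app:TP}

In the T-model $x=\sinh(2\lambda\phi)/(4n\lambda)$, so that
\begin{equation}
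g^2=\frac{1}{4n^2}\left(1-\frac{x^2}{\bar x^2}\right)
+\bar g^2\,\frac{x^2}{\bar x^2}\,,\qquad
\xi_e=\sqrt{1+\frac{(\xi^2-1)\,r}{16}}\,.
\end{equation}
Again $g/x$ decreases with $x$. The steps which led to
eq.~\eqref{eq:IE} give
\begin{equation}
\cI=\frac{n(16-r)}{r(\xi+\xi_e)}
-n\ln\frac{4(\xi_e+1)}{\sqrt r\,(\xi+1)}
+\frac13\ln\frac{4n/\sqrt r+\xi_e}{n+\xi_e}\,.
\end{equation}
The function $g(x)$ grows with $\bar g$ and with $1/n$, so the
monotonicity argument of Section~\ref{sec:CMB} applies. For equal $n$,
$\bar x$ and $\bar g$, the E- and T-models satisfy
\begin{equation}
g_E^2-g_T^2=\frac{\xi-1}{2n^2}\,\frac{x}{\bar x}
\left(1-\frac{x}{\bar x}\right)\ge0\,,
\end{equation}
so the bound for the T-model is the stronger one. As an example, $n=2$,
$r=0.006$ and $\xi=83.35$ give $\xi_e=1.899$,
$\cI=62.539-1.147+1.098=62.490$ and $n_s=0.96812$.

For $n\to\infty$ both models reduce to $g=cx$ with $c=\bar g/\bar x$,
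and
\begin{equation}
\cI=\frac1c\left(\bar x+\frac1{2\bar x}-\sqrt2\right)
+\frac13\ln\frac{\bar x+c}{1/\sqrt2+c}\,.
\end{equation}
For $r\to0$ at any fixed $n$, both give
$\cI=1/\bar q+\frac13\ln(1+1/\bar q)$.

In the P-model we put $t=(\lambda\phi)^{2n}$, so that
$x=\phi(1+t)/(2n)$. The end points of the integration are determined by
\begin{equation}
\bar t=\frac{\xi-1}{2n+1}\,,\qquad
\bar\phi=\frac{2n\bar x}{1+\bar t}\,,\qquad
t_e=\bar t\left(\frac{\phi_e}{\bar\phi}\right)^{2n},\qquad
\phi_e(1+t_e)=\sqrt2\,n\,.
\end{equation}
In the last term of eq.~\eqref{eq:I} we use
$g\le(2n+1)x/\phi\le(2n+1)x/\phi_e$. The result is
\begin{equation}
\cI=\left[\frac{\phi^2}{4n}\left(1+\frac{t}{n+1}\right)
-\frac12\ln\frac{t}{1+t}\right]_{\phi_e}^{\bar\phi}
+\frac13\ln\frac{4n/\sqrt r+(2n+1)(1+t_e)}{n+(2n+1)(1+t_e)}\,.
\end{equation}
At fixed $r$ and $n$, increasing $\xi$ increases $\lambda$, and hence
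$t$ and $g$ at every $x$. So eq.~\eqref{eq:main} is again an upper bound
on $n_s$. The formula also covers the fractional exponents studied in
ref.~\cite{Marciniak}.

\section{Approximations and assumptions}
\label{app:approx}

Eqs.~\eqref{eq:sumrule}, \eqref{eq:energy} and \eqref{eq:I} are exact
consequences of the stated assumptions. The conversion to $n_s$ and $r$
is perturbative. It neglects terms of third order in $p$ and $q$, with
$q^3\lesssim5\cdot10^{-6}$. We expect an error of a few times $10^{-5}$
in $n_s$, but we have not bounded it rigorously. All our numbers are
evaluations of the closed formulae given above.

A check is provided by ref.~\cite{Dorsch}, where the background and the
perturbations of the Starobinsky model were integrated without slow
roll. Their best-fit point, obtained before imposing the graviton
constraint, has $r=2.300\cdot10^{-3}$, $n_s=0.9719$, $N_{k_*}=69.0$ and
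$\ln(H_{k_*}/H_{\rm end})=0.717$. Hence $\ln(\km/k_*)=68.3$. For the
same $r$, eq.~\eqref{eq:nsr} gives $n_s=0.9719$, and eq.~\eqref{eq:IE}
gives $\ln(\km/k_*)\ge\cI-\sigma=67.9$. Our inequality thus loses about
0.4 e-folds, or $2\cdot10^{-4}$ in $n_s$.

The physical assumptions require the following comments.
\begin{itemize}
\item
We continued the radiation era to $\tau\to\infty$, and only modes inside
the horizon at BBN contribute to the measured $\DN$. Modes with
$k<k_{\rm IR}$ contribute at most $k_{\rm IR}$ to the right-hand side of
eq.~\eqref{eq:sumrule}, and the bracket in eq.~\eqref{eq:tangent} is
non-negative. So eq.~\eqref{eq:energy} holds for the energy of the modes
with $k>k_{\rm IR}$ alone, with $\km$ replaced by $\km-k_{\rm IR}$. One
may take $k_{\rm IR}=10^{-10}a_0T_0$. All retained modes are then deep
inside the horizon from BBN onwards, and the change in
eq.~\eqref{eq:kmax} is negligible.

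\item
An initial state with occupation numbers $n_k$ and no pair correlations
ends with $n_k+(1+2n_k)|\beta_k|^2$ gravitons per mode. Sources
uncorrelated with the vacuum fluctuations, such as preheating or thermal
emission, also add energy. Both effects strengthen the bound.

\item
Eq.~\eqref{eq:mode} refers to the Einstein frame and neglects the
response of matter to the wave, for example damping by free-streaming
particles \cite{Weinberg}. Suppose that such effects reduced the
graviton energy by a factor $f$, or that the limit on $\DN$ were weaker
by that factor. The right-hand side of eq.~\eqref{eq:main} would grow by
$\frac14\ln f$, and the bounds on $n_s$ by about
$1.3\cdot10^{-4}\ln f$. The limit $\DN<0.17$ used in
ref.~\cite{Iacconi} corresponds to a shift of $6\cdot10^{-5}$. Even
$\DN=3$ gives only $4\cdot10^{-4}$.

\item
The curvature perturbation is taken to be generated by the inflaton and
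conserved until the pivot mode re-enters the horizon in the standard
radiation era. Curvaton scenarios and warm inflation are not covered by
Table~\ref{tab:ns}.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{Liddle:2003as}
A.R.~Liddle and S.M.~Leach, Phys.\ Rev.\ D {\bf 68} (2003) 103503
[astro-ph/0305263].

\bibitem{Martin:2010kz}
J.~Martin and C.~Ringeval, Phys.\ Rev.\ D {\bf 82} (2010) 023511
[arXiv:1004.5525].

\bibitem{Ghoshal}
A.~Ghoshal, P.~Koz\'ow, M.~Olechowski and S.~Pokorski, {\it CMB
observables and reheat temperature as a window to models of inflation
and freeze-in dark matter production}, arXiv:2510.27587.

\bibitem{Marciniak}
M.~Marciniak, M.~Olechowski and S.~Pokorski, {\it Testing
$\alpha$-attractor P-model of inflation by Cosmic Microwave Background
radiation}, arXiv:2604.17430.

\bibitem{ACT}
ACT collaboration, T.~Louis et al., arXiv:2503.14452;
E.~Calabrese et al., arXiv:2503.14454.

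\bibitem{Ford}
L.H.~Ford, Phys.\ Rev.\ D {\bf 35} (1987) 2955.

\bibitem{Giovannini:1998bp}
M.~Giovannini, Phys.\ Rev.\ D {\bf 58} (1998) 083504 [hep-ph/9806329].

\bibitem{Tanin}
E.H.~Tanin and T.~Tenkanen, {\it Gravitational wave constraints on the
observable inflation}, arXiv:2004.10702.

\bibitem{Giovannini:2023}
M.~Giovannini, {\it The maximal frequency of cosmic gravitons},
arXiv:2311.17725.

\bibitem{Iacconi}
L.~Iacconi, S.~Bhattacharya, M.~Fasiello and D.~Wands, {\it Closing in
on $\alpha$-attractors}, arXiv:2511.14673.

\bibitem{Dorsch}
G.C.~Dorsch, L.P.C.~Le\~ao, L.M.B.~Alves, L.C.A.~Miranda and
B.M.D.~Sena, {\it Reheating matters: Starobinsky inflation in light of
joint CMB+BAO results and gravitational-wave forecasts},
arXiv:2606.28502.

\bibitem{Mishra}
S.S.~Mishra, V.~Sahni and A.A.~Starobinsky, JCAP {\bf 05} (2021) 075
[arXiv:2101.00271].

\bibitem{Jing}
C.~Jing, G.~Alestas and S.~Kuroyanagi, arXiv:2605.00735.

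\bibitem{Mudrunka}
K.~Mudrunka and K.~Nakayama, arXiv:2601.00378.

\bibitem{Wang}
C.~Wang, Y.~Xu and W.~Zhao, arXiv:2604.12687.

\bibitem{GHSZ}
F.~Gesztesy, H.~Holden, B.~Simon and Z.~Zhao, {\it Trace formulae and
inverse spectral theory for Schr\"odinger operators}, math/9310229.

\bibitem{GS}
F.~Gesztesy and B.~Simon, {\it The xi function}, Acta Math.\ {\bf 176}
(1996) 49; F.~Gesztesy, H.~Holden and B.~Simon, Commun.\ Math.\ Phys.\
{\bf 168} (1995) 137.

\bibitem{Clark}
S.~Clark and F.~Gesztesy, Trans.\ Amer.\ Math.\ Soc.\ {\bf 354} (2002)
3475.

\bibitem{Remling}
C.~Remling and J.~Zeng, {\it Reflectionless Dirac operators and
canonical systems}, arXiv:2410.20218.

\bibitem{Deift}
P.~Deift and E.~Trubowitz, {\it Inverse scattering on the line},
Commun.\ Pure Appl.\ Math.\ {\bf 32} (1979) 121.

\bibitem{Faddeev}
L.D.~Faddeev and L.A.~Takhtajan, {\it Hamiltonian Methods in the Theory
of Solitons}, Springer (1987), Part One, Chapters I and II.

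\bibitem{Goldstein}
S.~Goldstein and J.C.~Hill, {\it A 2\% determination of $N_{\rm eff}$
from primordial element abundance, cosmic microwave background, and
baryon acoustic oscillation measurements}, arXiv:2603.13226.

\bibitem{Kallosh:2013yoa}
R.~Kallosh, A.~Linde and D.~Roest, JHEP {\bf 11} (2013) 198
[arXiv:1311.0472].

\bibitem{Kallosh:2022feu}
R.~Kallosh and A.~Linde, JCAP {\bf 04} (2022) 017 [arXiv:2202.06492].

\bibitem{Stewart}
E.D.~Stewart and D.H.~Lyth, Phys.\ Lett.\ B {\bf 302} (1993) 171
[gr-qc/9302019].

\bibitem{Leach}
S.M.~Leach, A.R.~Liddle, J.~Martin and D.J.~Schwarz, Phys.\ Rev.\ D
{\bf 66} (2002) 023515 [astro-ph/0202094].

\bibitem{Ferreira}
E.G.M.~Ferreira, E.~McDonough, L.~Balkenhol, R.~Kallosh, L.~Knox and
A.~Linde, arXiv:2507.12459.

\bibitem{Planck}
Planck collaboration, N.~Aghanim et al., Astron.\ Astrophys.\ {\bf 641}
(2020) A6 [arXiv:1807.06209].

\bibitem{Garcia}
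M.A.G.~Garcia, M.~Gross, Y.~Mambrini, K.A.~Olive, M.~Pierre and
J.-H.~Yoon, JCAP {\bf 12} (2023) 028 [arXiv:2308.16231].

\bibitem{Elahi}
F.~Elahi, C.~Kolda and J.~Unwin, JHEP {\bf 03} (2015) 048
[arXiv:1410.6157].

\bibitem{Weinberg}
S.~Weinberg, Phys.\ Rev.\ D {\bf 69} (2004) 023503 [astro-ph/0306304].

\end{thebibliography}

\end{document}
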